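\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\e}{\varepsilon}
\newcommand{\V}[1]{\mathbf{#1}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\Deff}{D_{\mathrm{eff}}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\xw}{x_{\mathrm{w}}}
\newcommand{\xt}{x_{\mathrm{t}}}
\DeclareMathOperator*{\osc}{osc}

\title{Optimal hydrodynamically enforced entropic trapping\\ in thin channels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A constant force $f$ opposed by a pressure-driven flow traps Brownian
particles in a corrugated channel. Simulations have shown that the effect is
strong when the channel height $\Delta H$ is small, and the Fick-Jacobs
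approach predicts that it keeps growing with the force. For slender
three-dimensional channels carrying the exact Stokes flow, we prove formulas
for the mean velocity and the effective diffusion coefficient at any fixed
transverse P\'eclet number $f\Delta H$. The diffusivity is obtained with a
relative error of the order of the wall slope. At vanishing current it obeys an
Arrhenius law whose barrier is comparable to $f/[1+(f\Delta H)^2]$, with
explicit constants. Hence there is an optimal force of order $1/\Delta H$, and
the best trap has a depth of order $1/\Delta H$. The critical ratio of force to
pressure drop is shown to depend on the force.
\end{abstract}

\section{Introduction}

Channels of varying cross-section are widely used to steer and sort small
particles. Transport in them is commonly described by the Fick-Jacobs approach,
in which the transverse coordinates are taken to be equilibrated and the walls
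enter through a one-dimensional potential \cite{Zwanzig,Burada}. Martens et al.\
extended this approach to flowing solvents and discovered
\textit{hydrodynamically enforced entropic trapping} (HEET)
\cite{Martens2013,Martens2013b}: when a constant force and an opposing flow
balance, the current vanishes and diffusion along the channel nearly stops. In
Ref.~\cite{Martens2014} they treated channels of finite height. They derived the
critical ratio $(f/\Delta\mathcal P)_{\rm cr}=\Delta H^2/12$ of force to pressure
drop for thin channels, and found in simulations a diffusivity four orders of
magnitude below the bulk value. They expected stronger forces to lower it
further.

Strong forces need fast flows to balance them, and fast flows cause Taylor-Aris
dispersion \cite{Taylor,Aris}. Such dispersion is known to broaden the bands in
counterflow focusing \cite{Huber,Bhattacharyya}. For channels of varying width it
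has been studied by formal long-wave expansions
\cite{Mercer,Marbach,Kalinay2020}, which Kalinay and Slanina formulated for
arbitrary force fields in two dimensions \cite{KalinaySlanina}, and also for
short corrugation periods \cite{Alexandre}. In a deep trap, however, the
diffusivity is set by rare escapes. Any fixed relative error in the barrier then
changes it by an exponentially large factor, so an expansion truncated at finite
order in the P\'eclet number is not enough.

Rare displacements in a straight duct are governed by a principal eigenvalue of
the cross-section \cite{Haynes,Kahlen}. That the zero of such an eigenvalue gives
the slope of an activation barrier is a general principle for slow-fast systems
\cite{FW,Bressloff}, and Newby and Chapman used it to obtain escape rates by
matched asymptotics \cite{Newby}. We take these ideas from that literature. What
is new here, to our knowledge, is the following. First, we derive the transport
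coefficients of HEET, prefactors and error bounds included, from the full
three-dimensional Stokes and Smoluchowski equations. Second, we bound the trap
depth from both sides. The bounds show that the depth passes through a maximum
as the force grows, contrary to the expectation above, and that this maximum is
inversely proportional to the height, up to constants, in thin channels.

The model and the potential that replaces the Fick-Jacobs one are introduced in
Sec.~\ref{sec:model}. Section~\ref{sec:flow} deals with the flow.
Section~\ref{sec:HEET} contains the results on trapping, and
Sec.~\ref{sec:concl} our conclusions. The longer proofs are given in the
appendices.

\section{Brownian particles in slender channels}\label{sec:model}

\subsection{Formulation of the problem}

We use the model and the units of Ref.~\cite{Martens2014}, in which the period
$L$, the thermal energy $k_BT$ and the bulk diffusivity all equal one. A
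point-like particle obeys
\begin{equation}
 \dot{\V r}=f\V e_x+\V u(\V r)+\sqrt2\,\boldsymbol\xi(t),
\end{equation}
with standard Gaussian white noise $\boldsymbol\xi$. It is reflected at the walls
of the channel
\begin{equation}
 |y|<\tfrac12\e W(x),\qquad 0<z<\Delta H=\e h .
\end{equation}
The profile $W$ is smooth, positive and $1$-periodic. In each period $W'$
vanishes only at one minimum $W_{\min}$ and one maximum $W_{\max}$, as for a
sinusoidal wall. Neither $\delta=W_{\min}/W_{\max}$ nor $h$ is restricted. The
field $\V u$ is the periodic solution of $\nabla^2\V u=\nabla\mathcal P$,
$\nabla\cdot\V u=0$, with no slip on all four walls and pressure drop
$\Delta\mathcal P=\mathcal P(x+1,y,z)-\mathcal P(x,y,z)$. We write its flow rate
as $-\e q$ and study the limit
\begin{equation}\label{eq:scaling}
 \e\to0\quad\text{at fixed}\quad \lambda=\e f>0
 \quad\text{and}\quad W_0=\frac{q}{\lambda h}.
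\end{equation}
Thus the transverse P\'eclet number $f\Delta H=\lambda h$ stays finite, whereas
the Fick-Jacobs approach sends it to zero. The parameter $W_0$ is the width at
which the force and the mean flow cancel.

From now on we magnify lengths by $1/\e$ and times by $1/\e^2$. The magnified
coordinates are called $X,y,z$, and $x=\e X$ is kept as a slow variable. A prime
denotes the derivative of a function with respect to its own argument. The unit
cell has length $N=1/\e$, and the generator of the motion is
\begin{equation}
 \LL=\nabla^2+\V b\cdot\nabla,\qquad \V b=\lambda\V e_x-q\V U,
\end{equation}
with Neumann boundary conditions. Here $\V U$ is the Stokes flow of unit flow
rate.

Let $P$ be the periodic stationary density, normalized on one cell. Let
$\V J=\V bP-\nabla P$ be its flux and $J$ the current through a cross-section.
Let $G$ solve $\LL G=J$ with $G-x$ periodic. Then $G(\V r_t)-Jt$ is a martingale,
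which gives the standard expressions \cite{BLP}, in the original units,
\begin{equation}\label{eq:transport}
 \av{\dot x}=\e^{-2}J,\qquad
 \Deff=\lim_{t\to\infty}\frac{\mathrm{Var}\,x(t)}{2t}
 =\e^{-2}\int_{\rm cell}P\,|\nabla G|^2 .
\end{equation}

\subsection{Potential of mean force beyond the Fick-Jacobs approach}
\label{sec:potential}

Let $S$ be the cross-section at $x$, a rectangle of area $A=Wh$. An overbar
denotes the average over $S$, and $\av{\cdot}_x$ the average over a period. The
Poiseuille profile of unit flow rate is
\begin{equation}\label{eq:w}
 w=\Phi/\sigma,\qquad -\nabla_\perp^2\Phi=1,\quad \Phi|_{\partial S}=0,
 \qquad \sigma=\int_S\Phi .
\end{equation}
The longitudinal drift in a straight duct is then $\beta=\lambda-qw$, with
$\bar\beta=\lambda(1-W_0/W)$. Consider the largest Neumann eigenvalue of
$\nabla_\perp^2+k\beta$,
\begin{equation}\label{eq:Lambda}
 \Lambda(k)=\max_\varphi
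 \frac{\int_S\left(k\beta\varphi^2-|\nabla_\perp\varphi|^2\right)}{\int_S\varphi^2}.
\end{equation}
It is simple, hence smooth in $k$ and $W$. It is convex in $k$, with
$\Lambda(0)=0$ and $\Lambda'(0)=\bar\beta$. Therefore $\Lambda(k)/k$, continued
by $\bar\beta$ at $k=0$, is smooth and nondecreasing, and the equation
\begin{equation}\label{eq:p}
 p+\frac{\Lambda(p)}{p}=0
\end{equation}
has exactly one root $p$. This root depends smoothly on $x$, and only through
$W(x)$.

Let $\phi>0$ be the eigenfunction at $k=p$, with $\bar\phi=1$. Put
$\psi=(\phi-1)/p$, which continues smoothly through $p=0$ because the
eigenfunction equals one at $k=0$. The eigenvalue equation becomes
\begin{equation}\label{eq:psi}
 \nabla_\perp^2\psi+(p+\beta)\phi=0,\qquad \partial_n\psi=0 .
\end{equation}
Averaging it over $S$, and using $\Lambda(p)=-p^2$ and convexity, we find
\begin{equation}\label{eq:D}
 p=-\frac{\bar\beta}{\DD},\qquad
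 \DD=1+\overline{\beta\psi}=1+\frac{\Lambda(p)-\bar\beta p}{p^2}\ \ge 1 .
\end{equation}
In a straight duct, $e^{-pX}\phi$ is a stationary density with zero current. So
$p$ is the slope of a potential, and the Fick-Jacobs slope $-\bar\beta$ is
obtained by setting $\DD=1$. The classical Taylor-Aris coefficient $K>0$, a
function of $W/h$ alone, describes only the quadratic term of $\Lambda$,
\begin{equation}\label{eq:K}
 \tfrac12\Lambda''(0)=K\,(\lambda hW_0/W)^2 .
\end{equation}

We define the scaled forward and backward barriers by
\begin{equation}\label{eq:B}
 B_\pm=\int_0^1\max(\pm p,0)\,\dd x .
\end{equation}
Both are positive exactly in the \textit{trapping window}
$W_{\min}<W_0<W_{\max}$. There $p$ has two zeros per period, both at width $W_0$:
a well $\xw$ where the channel narrows and a barrier top $\xt$ where it widens.

First-order perturbation theory shows that $\partial_q[\Lambda(k)/k]$ is minus a
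weighted average of $w$. It is negative, so $\partial p/\partial W_0>0$. Across
the window, $B_+$ therefore increases from zero and $B_-$ decreases to zero.
They coincide at a unique value $W_0=W_*(\lambda)$, where both equal
\begin{equation}\label{eq:Bstar}
 B_*(\lambda)=\max_{W_0}\,\min(B_+,B_-).
\end{equation}

\section{Stokes flow in a slowly modulated three-dimensional channel}
\label{sec:flow}

We do not assume that the flow is plane parallel. Since $\int_Sw=1$ and $w$
vanishes on $\partial S$, we have $\int_S\partial_Ww=0$. Hence the
two-dimensional Stokes problem
\begin{equation}\label{eq:v}
 \nabla_\perp^2\V v=\nabla_\perp\Pi,\qquad
 \nabla_\perp\cdot\V v=-\partial_Ww,\qquad \V v|_{\partial S}=0
\end{equation}
has a unique solution $\V v$, the secondary flow. Below, a \textit{slab} $Q$ is a
piece of the channel of unit length in $X$. The letters $C,c$ denote positive
constants that may depend on the profile, on $h$ and on a compact range of
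$(\lambda,W_0)$, but not on $\e$.

\begin{lemma}\label{lem:flow}
On every slab, $\V U-(w,\e W'\V v)$ has norm at most $C\e^2$ in $H^1(Q)$, and
hence in $L^6(Q)$.
\end{lemma}

The proof is in Appendix~\ref{app:flow}. The pressure drop that drives $\V U$
equals the dissipation $\int_{\rm cell}|\nabla\V U|^2$, and
$\int_S|\nabla_\perp w|^2=1/\sigma$. In the original units this gives
\begin{equation}\label{eq:dP}
 \Delta\mathcal P=\e^{-3}q\av{\sigma^{-1}}_x\left[1+O(\e^2)\right].
\end{equation}

Two facts about the rectangular duct will be needed. The maximum principle, and
the classical series
$\sigma=Wh^3/12-16h^4\sum_{m\ge0}c_m^{-5}\tanh(c_mW/2h)$ with $c_m=(2m+1)\pi$
\cite{Bruus}, give
\begin{equation}\label{eq:duct}
 0\le\Phi\le\tfrac12z(h-z),\qquad
 0\le\frac{Wh^3}{12}-\sigma\le0.631\,\frac{h^4}{12}.
\end{equation}
We also introduce the shape factor
\begin{equation}\label{eq:Gamma}
 \Gamma=\frac{W_{\max}h^3}{12\min_x\sigma}\ \ge1 .
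\end{equation}
By Eq.~\eqref{eq:duct}, $\Gamma\le3/\delta$ for $h\le W_{\min}$, and
$\Gamma\to1/\delta$ in the Hele-Shaw limit $h\to0$.

\section{Hydrodynamically enforced entropic trapping}\label{sec:HEET}

\subsection{Mean velocity and effective diffusion coefficient}

\begin{theorem}\label{thm:rates}
(a) Uniformly for $(\lambda,W_0)$ in compact subsets of the trapping window, as
$\e\to0$,
\begin{equation}\label{eq:main}
 \av{\dot x}=k_+-k_-+O(\e)\,(k_++k_-),\qquad
 \Deff=\frac{k_++k_-}{2}\left[1+O(\e)\right],
\end{equation}
where
\begin{equation}\label{eq:rates}
 k_\pm=\frac{f\sqrt{|W'(\xw)W'(\xt)|}}{2\pi W_0}\;e^{-B_\pm/\e}.
\end{equation}
(b) Let $\lambda$ range over a compact interval of positive numbers, possibly a
single point. Let $W_0$ range over any compact interval that contains
$[W_{\min},W_{\max}]$. Then
\begin{equation}\label{eq:inf}
 \lim_{\e\to0}\ \e\ln\inf_{\lambda,W_0}\Deff=-\max_\lambda B_*(\lambda).
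\end{equation}
\end{theorem}

The proof is in Appendix~\ref{app:rates}. The coefficients \eqref{eq:main} are
those of a walker hopping between neighboring wells at rates $k_\pm$. The
prefactor in Eq.~\eqref{eq:rates} is the one that Kramers' formula \cite{HTB}
gives for the Fick-Jacobs potential. Shear and secondary flow drop out of it
because the well and the barrier top have the same cross-section. The exponents,
in contrast, are smaller than the Fick-Jacobs ones, by Eq.~\eqref{eq:D}.

\subsection{Critical ratio of force to pressure drop}

According to Eq.~\eqref{eq:main}, the current reverses where
$B_+-B_-=O(\e^2)$, that is, at $W_0=W_*+O(\e^2)$. With Eq.~\eqref{eq:dP},
\begin{equation}\label{eq:crit}
 \left(\frac{f}{\Delta\mathcal P}\right)_{\rm cr}
 =\frac{\e^2}{h\,W_*(\lambda)\av{\sigma^{-1}}_x}\left[1+O(\e^2)\right].
\end{equation}
For small $\lambda$, Eqs.~\eqref{eq:D} and \eqref{eq:K} give
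$\DD=1+K(\lambda hW_0/W)^2+O(\lambda^4)$. Solving $\av{p}_x=0$, we obtain
\begin{equation}\label{eq:Wstar}
 \frac1{W_*}=\av{W^{-1}}_x
 \left[1-(f\Delta H)^2\av{Kg^2(g-1)}_x+O(\lambda^4)\right],
 \qquad g=\frac{W^{-1}}{\av{W^{-1}}_x}.
\end{equation}
The leading term reproduces both ratios of Ref.~\cite{Martens2014}, upon
inserting $\sigma\simeq Wh^3/12$ for thin and $\sigma\simeq hW^3/12$ for high
channels. For $h\to0$, $K$ tends to the constant $K_0\approx7.95/210$, which
includes the effect of the side walls \cite{Doshi,Chatwin}. Moreover
$\av{g^2(g-1)}_x=\av{(g+1)(g-1)^2}_x>0$. In thin channels the critical ratio is
thus not fixed by the geometry alone. It initially decreases with the force.

\subsection{Thin channel -- optimal force}

At the critical ratio, $\Deff$ equals the prefactor in Eq.~\eqref{eq:rates} times
$e^{-\EE(f)}[1+O(\e)]$, where
\begin{equation}
 \EE(f)=B_*(\e f)/\e
\end{equation}
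is the trap depth in units of $k_BT$. By Theorem~\ref{thm:rates}(b), no other
value of $W_0$ gives a better exponent. Setting $\DD=1$ yields the Fick-Jacobs
depth $B_0f$, with
\begin{equation}
 B_0=\tfrac12\av{|g-1|}_x .
\end{equation}
For a sinusoidal wall, $B_0=1-(4/\pi)\arctan\delta^{1/4}$. The Fick-Jacobs depth
grows without bound and does not involve the height. The true depth behaves
differently.

\begin{theorem}\label{thm:depth}
For every $h>0$, $\EE(f)/f$ is nonincreasing and $f\EE(f)$ is nondecreasing in
$f$, and
\begin{equation}\label{eq:bounds}
 \frac{B_0f}{1+\left(\tfrac35\Gamma f\Delta H\right)^2}\ \le\ \EE(f)\ \le\
 \min\left\{B_0f,\ \frac{(27\Gamma/4)^2}{f\,\Delta H^2}\right\}.
\end{equation}
Consequently $\EE$ attains a maximum, and every maximizer $f_{\rm opt}$ satisfies
\begin{equation}\label{eq:opt}
 \frac{5B_0}{6\Gamma}\le\EE(f_{\rm opt})\,\Delta H\le\frac{27}{4}\Gamma\sqrt{B_0},
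 \qquad
 \frac{5}{6\Gamma}\le f_{\rm opt}\,\Delta H\le\frac{55\,\Gamma^3}{B_0}.
\end{equation}
\end{theorem}

\begin{proof}
By Eq.~\eqref{eq:Bstar}, it suffices to estimate $p$ at fixed $x$ and fixed $W_0$
in the window.

\textit{Monotonicity.} At fixed $W_0$ the eigenvalue depends on $k$ and $\lambda$
only through their product. So $\Lambda(k)/k=\lambda\,\ell(\lambda k)$ with a
nondecreasing function $\ell$ independent of $\lambda$. For $t=\lambda p$ and
$\tau=p/\lambda$, Eq.~\eqref{eq:p} reads
\begin{equation}\label{eq:t}
 t/\lambda^2+\ell(t)=0,\qquad \tau+\ell(\lambda^2\tau)=0 .
\end{equation}
Hence $|t|$ is nondecreasing and $|\tau|$ is nonincreasing in $\lambda$.

\textit{Upper bounds.} The first follows from $|p|\le|\bar\beta|$. For the
second, note that $q/\sigma\le12\lambda\Gamma/h^2$ in the window. So
Eq.~\eqref{eq:duct} gives $\beta\ge\lambda(1-6\Gamma z/h)$. Where $p>0$, insert
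$\varphi=\max(1-z/z_0,0)$ with $z_0=4h/(9\Gamma)$ into Eq.~\eqref{eq:Lambda}:
\[
 0\ge-p^2=\Lambda(p)\ge p\lambda\left(1-\frac{3\Gamma z_0}{2h}\right)-\frac3{z_0^2}
 =\frac{p\lambda}{3}-\frac{243\,\Gamma^2}{16\,h^2}.
\]
Thus $p$, and with it $B_+$, is at most $(27\Gamma/4)^2/(\lambda h^2)$.

\textit{Lower bound.} Let $\hat\beta(y)$ be the average of $\beta$ over $z$, and put
\[
 a^y=\int_{-W/2}^y(\hat\beta-\bar\beta)\,\dd y,\qquad
 a^z=\int_0^z(\beta-\hat\beta)\,\dd z .
\]
Then $\nabla_\perp\cdot\V a=\beta-\bar\beta$, and $\V a$ is tangent to
$\partial S$. Integration by parts gives
\[
 \int_S\left[k(\beta-\bar\beta)\varphi^2-|\nabla_\perp\varphi|^2\right]
 =-\int_S\left[2k\varphi\,\V a\cdot\nabla_\perp\varphi+|\nabla_\perp\varphi|^2\right]
 \le k^2\sup|\V a|^2\int_S\varphi^2 .
\]
So $\DD\le1+\sup|\V a|^2$. Now take any nonnegative function that is symmetric
about the midpoint of an interval. The primitive of its deviation from its mean,
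started at an endpoint, is bounded in modulus by half the integral of the
function. Apply this to $\Phi$ as a function of $z$, and to the $z$-average of
$z(h-z)/2-\Phi$ as a function of $y$. With Eq.~\eqref{eq:duct},
\[
 |a^z|\le\frac q\sigma\frac{h^3}{24}\le\tfrac12\Gamma\lambda h,\qquad
 |a^y|\le\frac q\sigma\frac{0.631\,h^3}{24}\le0.316\,\Gamma\lambda h .
\]
Hence $\DD\le1+(\tfrac35\Gamma\lambda h)^2$, and $|p|=|\bar\beta|/\DD$ gives the
lower bound.

Finally, $\EE$ is continuous and tends to zero at both ends of $(0,\infty)$.
Maximizing the two sides of Eq.~\eqref{eq:bounds} gives the first part of
Eq.~\eqref{eq:opt}. The second part follows because both upper bounds must be at
least $5B_0/(6\Gamma\Delta H)$ at $f_{\rm opt}$.
\end{proof}

The trial function in the upper bound shows the mechanism. Next to a plane wall
the solvent is nearly at rest. A particle that stays in this layer is pulled
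through the bottleneck in a time of order $1/f$, and the cost of staying there
is of order $1/(f\Delta H^2)$. A stronger force makes this route cheaper, while
a thinner channel makes it more expensive.

Since $\Gamma\le3/\delta$ for $h\le W_{\min}$, the constants in
Eq.~\eqref{eq:opt} are uniform in the height of a thin channel. In dimensional
terms, the best trap has a depth of order $k_BT\,L/\Delta H$ and is reached at a
force of order $k_BT/\Delta H$. Now take a fixed, large enough multiple of
$f_{\rm opt}$. In every sufficiently slender channel, raising the force to this
value \textit{increases} $\Deff$ by a factor $e^{c/\e}$ or more, even if the
pressure drop is readjusted.

\subsection{Limit of a weak corrugation}

The optimum can be found in closed form when $\delta\to1$ at fixed $h$ and
$W_{\max}$. By Eq.~\eqref{eq:K},
$\ell(t)=1-W_0/W+K(hW_0/W)^2t+O(t^2)$. The root $t$ of Eq.~\eqref{eq:t} lies
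between $0$ and the zero of $\ell$, so $t=O(1-\delta)$ for all $\lambda$.
Therefore, uniformly in $f$,
\begin{equation}\label{eq:weak}
 \EE(f)=\frac{B_0f}{1+K(f\Delta H)^2}\left[1+O(1-\delta)\right].
\end{equation}
To leading order, $f_{\rm opt}=1/(\sqrt K\Delta H)$, and the depth there is half
the Fick-Jacobs value. If we next let $h\to0$, so that $K\to K_0$, we get
\begin{equation}
 f_{\rm opt}\approx\frac{5.1}{\Delta H},\qquad
 \EE(f_{\rm opt})\approx\frac{2.6\,B_0}{\Delta H}.
\end{equation}

For illustration, take the thin channel simulated in Ref.~\cite{Martens2014},
with $\delta=0.2$, $\Delta H=0.05$ and $f=100$. Here $B_0\approx0.25$, and the
prefactor in Eq.~\eqref{eq:rates} is about $83$ at $W_0=1/\av{W^{-1}}_x$. The
Fick-Jacobs depth of about $25$ would give $\Deff\sim10^{-9}$.
Equation~\eqref{eq:weak} with $K_0$ gives a depth of about $13$ and
$\Deff\sim10^{-4}$, the order of magnitude reported there. That channel is
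neither slender nor weakly corrugated, so this comparison is only indicative and
is not covered by our error bounds.

\section{Conclusions}\label{sec:concl}

We have determined the mean velocity and the effective diffusion coefficient of
HEET in slender three-dimensional channels, for any aspect ratio of the
cross-section, any corrugation depth and any fixed transverse P\'eclet number.
Both follow from one eigenvalue problem on a rectangle. The trap depth grows as
$f$ for weak forces and decays as $1/(f\Delta H^2)$ for strong ones. This gives
a law for the enhancement of HEET in thin channels: a smaller height postpones
the turnover, and the attainable depth grows as $1/\Delta H$.

The results concern the limit \eqref{eq:scaling}, taken before any limit of thin
cross-section or large P\'eclet number. They make no claim about $f\to\infty$ in
one fixed channel, nor about walls of finite slope. As in
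Ref.~\cite{Martens2014}, the size of the particles and their hydrodynamic
interaction with the walls are neglected.

\appendix

\section{Derivation of the flow estimate}\label{app:flow}

In the coordinates $(y/W,z)$ the cross-section is a fixed rectangle. Each
cross-sectional problem in this paper then has coefficients that are smooth in
$x$, and its solution is smooth in $x$ with values in the relevant Sobolev space.
A dot denotes $\partial_x$ at fixed $y/W$. Changing to these coordinates and
integrating by parts in $X$ gives, for $\alpha=\alpha(X)$, $E=E(x,y,z)$ and
decaying $\varphi$,
\begin{equation}\label{eq:ibp}
 -\int\alpha E\,\partial_X\varphi=\int\alpha'E\varphi
 +\e\int\alpha\left[\dot E\varphi+\frac{W'}{W}E\,\partial_y(y\varphi)\right].
\end{equation}
If $E\in H^1(S)$, the integral of the bracket over $S$ equals
$\int_S\varphi\,\partial_xE+\frac12W'\int_{\rm sides}E\varphi$, where the sides
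are $y=\pm W/2$.

\begin{proof}[Proof of Lemma~\ref{lem:flow}]
The field $\V U_a=(w,\e W'\V v)$ is divergence-free, vanishes on the walls and
has unit flow rate. Let $\boldsymbol\varphi$ be divergence-free, zero on the walls
and exponentially decaying. Its flow rate is then zero, and
$\int\nabla\V U:\nabla\boldsymbol\varphi=0$. By Eqs.~\eqref{eq:w} and \eqref{eq:v},
\[
 \int\nabla\V U_a:\nabla\boldsymbol\varphi=\int\frac{\varphi^x}{\sigma}
 +\e\int W'(\partial_Ww-\Pi)\,\partial_X\varphi^x
 +\e^2\int\partial_x(W'\V v)\cdot\partial_X\boldsymbol\varphi_\perp .
\]
The first term vanishes. The second gains a factor $\e$ by Eq.~\eqref{eq:ibp}.
Let $\V d=\V U-\V U_a$, and let $Q_n$ be the slab $n<X<n+1$. With Poincar\'e's
inequality,
\begin{equation}\label{eq:resid}
 \Big|\int\nabla\V d:\nabla\boldsymbol\varphi\Big|
 \le C\e^2\sum_n\|\nabla\boldsymbol\varphi\|_{L^2(Q_n)} .
\end{equation}

We localize by the usual Saint-Venant argument. Put $\omega=e^{-\mu|X-X_0|}$ with
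$0<\mu<1$. Since $\V d$ has zero flow rate, $\omega'd^x$ has zero mean on each
$Q_n$. The slabs are uniformly star-shaped for small $\e$. Bogovskii's theorem
\cite[Sec.~III.3]{Galdi} therefore provides $\V z_n\in H^1_0(Q_n)$ with
$\nabla\cdot\V z_n=\omega'd^x$ and
$\|\nabla\V z_n\|_{L^2}\le C\mu\|\omega\V d\|_{L^2(Q_n)}$. Inserting
$\boldsymbol\varphi=\omega\V d-\sum_n\V z_n$ into Eq.~\eqref{eq:resid} gives
\[
 (1-C\mu)\int\omega|\nabla\V d|^2
 \le C\e^2\mu^{-1/2}\Big(\int\omega|\nabla\V d|^2\Big)^{1/2}.
\]
Fix $\mu$ small. As $X_0$ is arbitrary, the lemma follows.
\end{proof}

\section{Derivation of the transport coefficients}\label{app:rates}

\subsection{Weak formulation and standard estimates}

The statement $\LL F=E$ means
$\int(\varphi\,\V b\cdot\nabla F-\nabla F\cdot\nabla\varphi)=\int E\varphi$ for
all $\varphi\in H^1$ of bounded support. It includes the Neumann condition.
Testing with $P$ gives
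\begin{equation}\label{eq:id}
 \int P\,\LL F=\int\V J\cdot\nabla F=J\,[F].
\end{equation}
We use this in two situations. Either $F$ increases by a constant $[F]$ per
period and the integral is over one cell, or $F$ tends exponentially to constants
at both ends, $[F]$ is their difference, and the integral is over the whole
channel.

In the coordinates $(X,y/W,z)$ the channel is a straight duct. Even reflection in
its walls turns weak solutions into interior solutions of uniformly elliptic
equations in divergence form. By Lemma~\ref{lem:flow} the drift is bounded in
$L^6(Q)$, and $6$ exceeds the dimension. The following classical estimates
\cite{Stampacchia,Trudinger} thus hold uniformly in $\e$. Here $Q^+$ is $Q$
extended by one unit at each end.
\begin{itemize}
\item[(E1)] Let $M\ge0$ be fixed. If $(M-\LL)\eta$ is the functional
$\varphi\mapsto\int(E_0\varphi+\V E_1\cdot\nabla\varphi)$, then
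$\sup_Q|\eta|\le C\big(\|\eta\|_{L^2(Q^+)}+\|E_0\|_{L^3(Q^+)}+\|\V E_1\|_{L^6(Q^+)}\big)$.
\item[(E2)] Harnack's inequality gives $\sup_QP\le C\inf_QP$. It also gives
$\osc_QY\le\vartheta\osc_{Q^+}Y+C\sup_{Q^+}|\LL Y|$ with a fixed $\vartheta<1$.
\item[(E3)] If $\LL Y\ge0$ between two cross-sections, the maximum of $Y$ there is
attained on one of them.
\end{itemize}

\subsection{Test functions}

We use perturbed test functions in the sense of Ref.~\cite{Evans}. They are built
from $\psi$ rather than $\phi$. This keeps them regular at the well and at the
barrier top, so no matching is required.

\begin{lemma}\label{lem:test}
Let $(\lambda,W_0)$ lie in a compact set, not necessarily inside the window, and
let $\kappa\in\{0,\pm1\}$. There are smooth functions $a_1(W)$ and $a_2(W)$ with
the following property. Define $\FF_\kappa(X)$ by $\FF_\kappa(0)=0$ and
\begin{equation}\label{eq:Fk}
 \FF_\kappa'=p+\e p_1,\qquad p_1=a_1(W)\,W'+\kappa\,a_2(W).
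\end{equation}
Suppose that on an interval $I$ the function $\gamma=\theta'(X)$ is bounded and
\begin{equation}\label{eq:ode}
 \gamma'=\FF_\kappa'\gamma+s/\DD,\qquad |s|+|s'|/\e\le R,
\end{equation}
where $R(X)>0$ is bounded and $|R'|\le R$. Then there is a function $F$ on the
part of the channel over $I$ such that, pointwise,
\begin{equation}\label{eq:test}
 |\LL F-s-\e\kappa\gamma|\le C(\e^2|\gamma|+\e R),\qquad
 |F-\theta|\le C(|\gamma|+R).
\end{equation}
If $I=\mathbb R$ and $\gamma$ is periodic, so is $F-\theta$.
\end{lemma}

\begin{proof}
Put $r=s/\DD$ and $\rho=\e^2|\gamma|+\e R$. Then $|\rho'|\le C_0\rho$ with $C_0$
independent of $\e$. Call a functional
$\varphi\mapsto\int(E_0\varphi+\V E_1\cdot\nabla\varphi)$ \textit{negligible} if
$\|E_0\|_{L^3(Q)}+\|\V E_1\|_{L^6(Q)}\le C\sup_Q\rho$ on every slab. We start from
\[
 \tilde F=\theta+\gamma\,(\psi+\e\psi_1)+r\psi_2 ,
\]
with $\psi_1,\psi_2$ to be chosen. Using $\phi=1+p\psi$, and omitting terms that
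carry a factor $\e^2\gamma$, $\e r$ or $r'$, we have
\[
 \partial_X\tilde F\simeq\gamma(\phi+\e\phi_1)+r\psi,\qquad
 \phi_1=p_1\psi+p\psi_1+\partial_x\psi .
\]
Insert this into the weak form, apply Eq.~\eqref{eq:ibp}, and replace $\V b$ by
$(\beta,-\e qW'\V v)$. The terms proportional to $\gamma$ cancel by
Eq.~\eqref{eq:psi}. The terms proportional to $r$ add up to $r\DD=s$ if
\[
 \nabla_\perp^2\psi_2=\DD-\phi-\beta\psi,\qquad\partial_n\psi_2=0,
\]
which is solvable by Eq.~\eqref{eq:D}. The terms proportional to $\e\gamma$ add up
to $\e\kappa\gamma$ if
\begin{align*}
 \left[\nabla_\perp^2+p(p+\beta)\right]\psi_1={}&\kappa-p_1\left[\phi+(p+\beta)\psi\right]\\
 &-W'\left[\partial_W\phi+(p+\beta)\partial_W\psi-q\,\V v\cdot\nabla_\perp\psi\right],
\end{align*}
with $\partial_n\psi_1=\frac12W'\phi$ on the sides and $\partial_n\psi_1=0$ on the
plane walls. The Neumann operator on the left is self-adjoint, with kernel spanned
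by $\phi$. In the solvability condition the coefficient of $p_1$ is, by
Eq.~\eqref{eq:psi},
\[
 \int_S\phi\left[\phi+(p+\beta)\psi\right]=\int_S\left(\phi^2+|\nabla_\perp\psi|^2\right)>0 .
\]
Every other term is $\kappa$ or $W'$ times a smooth function of $W$. This
determines $p_1$ in the form \eqref{eq:Fk}. We fix $\psi_1$ by
$\int_S\phi\psi_1=0$.

Next we check the omitted terms. Even reflection and the Calder\'on-Zygmund
estimates put $\phi,\psi,\psi_2$ in $W^{2,6}(S)$. The data of the problem for
$\psi_1$ consist of an $L^6$ function and the divergence of a bounded field, see
Eq.~\eqref{eq:ibp}. So $\psi_1\in W^{1,6}(S)\subset L^\infty(S)$. Also
$\V v\in L^6(S)$. All terms with a factor $\e^2\gamma$, $\e r$ or $r'$ are
therefore negligible. So is the error made in $\V b$, by Lemma~\ref{lem:flow} and
$\|\nabla\tilde F\|_{L^6(Q)}\le C\sup_Q(|\gamma|+R)$. Thus
$\LL\tilde F=s+\e\kappa\gamma+\mathcal N$ with $\mathcal N$ negligible.

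It remains to make the error pointwise. Extend $E_0,\V E_1$ by zero outside $I$ and
solve $(M-\LL)\eta=\mathcal N$ in the whole channel. On a slab,
\[
 \int_Q|\V b||\nabla\eta||\eta|\le C\|\nabla\eta\|_{L^2}\|\eta\|_{L^3}
 \le\mu\|\nabla\eta\|_{L^2}^2+C_\mu\|\eta\|_{L^2}^2
\]
for any $\mu>0$. For a large fixed $M$ the problem is hence coercive, and it stays
so with the weight $\omega=e^{-2(C_0+1)|X-X_0|}$. Solving it for the data of each
slab and summing, we obtain a solution with
\[
 \int\omega\left(|\nabla\eta|^2+\eta^2\right)
 \le C\int\omega\left(E_0^2+|\V E_1|^2\right)\le C\rho(X_0)^2
\]
for all $X_0\in I$. By (E1), $|\eta|\le C\rho$. The same estimate shows that the
bounded solution is unique, so it is periodic when $\gamma$ is. Now
$F=\tilde F+\eta$ satisfies $\LL F=s+\e\kappa\gamma+M\eta$, which proves
Eq.~\eqref{eq:test}.
\end{proof}

\subsection{Mean velocity}

Let $(\lambda,W_0)$ lie in a compact part of the window. Choose the origin so that
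$\xw=0<\xt<1$. Fix $d>0$ so small that the closed intervals of half-width $d$
around $0$, $\xt$ and $1$ are disjoint, and that all values of $\int_0^xp$ on the
middle one exceed all its values on the other two. Let $0\le\chi\le1$ be smooth,
supported in $|x|<d$ and equal to one near $0$. Put $\chi_n=\chi(x-n)$.

For each $\kappa$, with $\FF=\FF_\kappa$, define
\begin{gather*}
 I_n=\int\frac{\chi_ne^{-\FF}}{\DD}\,\dd X,\qquad
 \zeta(X)=\int_{-\infty}^X\left(\frac{\chi_0}{I_0}-\frac{\chi_1}{I_1}\right)
 \frac{e^{-\FF}}{\DD}\,\dd X,\qquad Z=\int\zeta e^{\FF}\,\dd X,\\
 \gamma=\frac{\zeta e^{\FF}}{Z},\qquad \nu_+=\frac1{ZI_0},\qquad
 \nu_-=\frac1{ZI_1},\qquad\nu=\nu_++\nu_- .
\end{gather*}
The function $\zeta$ rises from $0$ to $1$ around one well and returns to $0$
around the next. So $\gamma\ge0$ has compact support and integral one. It solves
Eq.~\eqref{eq:ode} with $s=\nu_+\chi_0-\nu_-\chi_1$. Symbols without a superscript
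will refer to $\kappa=0$. Since $\FF_{\pm1}-\FF_0$ is bounded on $[-N,2N]$, the
quantities $\gamma^{(\pm1)}$ and $\nu^{(\pm1)}$ lie within constant factors of
$\gamma$ and $\nu$.

At $x=0$, $\xt$ and $1$ the width is $W_0$. So the term $a_1(W)W'$ integrates to
zero between these points, and $\DD$ takes the same value at all three.
Equation~\eqref{eq:D} gives $p'=-\lambda W'/(W_0\DD)\ne0$ there. Laplace's method
then yields
\begin{equation}\label{eq:nu}
 \nu_\pm=\frac{\e\,\DD(0)\sqrt{|p'(0)p'(\xt)|}}{2\pi}\,e^{-B_\pm/\e}\left[1+O(\e)\right]
 =\e^2k_\pm\left[1+O(\e)\right].
\end{equation}
We record three bounds on $\gamma$:
\begin{equation}\label{eq:gam}
\begin{aligned}
 &\gamma\le C\ \text{everywhere, and}\ \gamma\le e^{-c/\e}\ \text{on the supports of }\chi_0,\chi_1,\\
 &\gamma\ge\nu e^{c/\e}\ \text{for }|x-\xt|\le d,\\
 &\gamma\le C\nu/\e\ \text{for }X\le2\text{ and for }X\ge N-2 .
\end{aligned}
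\end{equation}
The first two follow from the choice of $d$. For the third, write
$\gamma(X)=\int_{-\infty}^Xe^{\FF(X)-\FF(X')}s\,\DD^{-1}\dd X'$. For $X\le2$ the
exponent is bounded above on the support of $s$, because $p<0$ to the left of the
well. The case $X\ge N-2$ is symmetric.

Apply Lemma~\ref{lem:test} with $\theta=\int_{-\infty}^X\gamma^{(\kappa)}$ and
$R=C\nu\exp[-\mathrm{dist}(X,[-N,2N])]$. This gives bounded functions
$F^{(\kappa)}$ that go from $0$ to $1$. Each cell carries unit mass, so
$\int PR\le C\nu$, and Eq.~\eqref{eq:id} gives
\[
 J=\pm\,\e\left[1+O(\e)\right]\int P\gamma^{(\pm1)}+O(\nu).
\]
Subtracting these two relations, we conclude that
\begin{equation}\label{eq:apriori}
 \e\int P\gamma\le C\nu,\qquad |J|\le C\nu .
\end{equation}
For $F=F^{(0)}$, Eq.~\eqref{eq:test} now implies
\begin{equation}\label{eq:L1}
 \int P\,\big|\LL F-\nu_+\chi_0+\nu_-\chi_1\big|\le C\e\nu .
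\end{equation}

Next we show that the mass sits in the wells. Apply Lemma~\ref{lem:test} with
$\kappa=0$ to the periodic function $\bar\beta(\e X)$ in place of $\gamma$. Its
source is $s=\bar\beta^2+O(\e)$ by Eq.~\eqref{eq:D}, and $R$ can be taken constant.
Equation~\eqref{eq:id} gives
$\int_{\rm cell}P\bar\beta^2\le C\e+C|J|/\e\le C\e$. So all but $O(\e)$ of the mass
lies in any fixed neighborhood of the two zeros of $\bar\beta$. The mass in
$|x-\xt|\le d$ is exponentially small, by Eqs.~\eqref{eq:gam} and
\eqref{eq:apriori}. Hence
\begin{equation}\label{eq:mass}
 \int P\chi_n=1-O(\e).
\end{equation}
Equations~\eqref{eq:id}, \eqref{eq:L1} and \eqref{eq:mass} yield
\begin{equation}\label{eq:J}
 J=\nu_+-\nu_-+O(\e\nu).
\end{equation}
With Eqs.~\eqref{eq:transport} and \eqref{eq:nu}, this is the first formula in
Eq.~\eqref{eq:main}.

\subsection{Effective diffusion coefficient}

Let $F_n$ be $F$ shifted to the right by $n$ periods, and put
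\[
 \tilde G=\sum_{n\ge0}F_n+\sum_{n<0}(F_n-1).
\]
Like $G$, this function increases by one per period. We first compute its
Dirichlet integral, and then show that it is close to $G$.

Apply Eq.~\eqref{eq:id} to $F(1-F)$ and to $(1-F)F_n$ with $n\ge1$. These products
vanish at both ends, so
\[
 2\int P|\nabla F|^2=\int P(1-2F)\LL F,\qquad
 2\int P\,\nabla F\cdot\nabla F_n=\int P\left[(1-F)\LL F_n-F_n\LL F\right].
\]
By Eqs.~\eqref{eq:test} and \eqref{eq:gam}, $F$ is exponentially small for
$x\le d$, and so is $1-F$ for $x\ge1-d$. By Eqs.~\eqref{eq:L1} and
\eqref{eq:mass}, the first expression therefore equals $\nu+O(\e\nu)$ and the
second is $O(\e\nu)$. For $n\ge5$ the tails of $R$ improve the second bound to
$C\nu e^{-cn/\e}$. Summing over $n$,
\begin{equation}\label{eq:tildeG}
 \int_{\rm cell}P|\nabla\tilde G|^2=\sum_{n\in\mathbb Z}\int P\,\nabla F\cdot\nabla F_n
 =\frac\nu2\left[1+O(\e)\right].
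\end{equation}

The difference $Y=G-\tilde G$ is periodic, and $\LL Y=J-\sum_n\LL F_n$.
Equations~\eqref{eq:L1}--\eqref{eq:J} give
\begin{equation}\label{eq:LY}
 \int_{\rm cell}P|\LL Y|\le C\e\nu .
\end{equation}
Pointwise, Eqs.~\eqref{eq:test}, \eqref{eq:gam} and \eqref{eq:apriori} give
$|\LL Y|\le C(\nu+\e^2\gamma)$ for $0\le X\le N$, and $|\LL Y|\le C\nu$ for
$|X|\le2$.

To bound the oscillation of $Y$ we need a comparison function. Apply
Lemma~\ref{lem:test} on $I=[0,N]$ with $\kappa=0$ and $s=-1$, using the solution
of Eq.~\eqref{eq:ode} that vanishes at the barrier top. This solution is
$O(1/\e)$, because $\FF_0$ decreases away from the top up to a bounded term. We
obtain a function $T$ with $\LL T\le-1/2$ and $|T|\le C\e^{-2}$. Furthermore,
$\LL F^{(-1)}\le-c\e\gamma+C\nu$. For suitable constants $C_1,C_2$, the function
\[
 \Psi=C_1\e F^{(-1)}+C_2\nu T
\]
thus satisfies $\LL\Psi\le-|\LL Y|$ on the cell. Also $|\Psi|\le C\e$, since $\nu$
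is exponentially small.

Apply (E3) to $\pm Y-\Psi$, and then (E2) to the slab $Q$ centered at $X=0$. As
$Y$ is periodic,
\[
 \osc Y\le\osc_QY+C\e\le\vartheta\osc Y+C\e .
\]
Hence $\osc Y\le C\e$, and after adding a constant to $G$ we have $|Y|\le C\e$.
Equation~\eqref{eq:id} for $Y^2$, together with Eq.~\eqref{eq:LY}, gives
\[
 \int_{\rm cell}P|\nabla Y|^2=-\int_{\rm cell}PY\LL Y\le C\e^2\nu .
\]
By the triangle inequality, Eq.~\eqref{eq:tildeG} also holds for $G$. With
Eqs.~\eqref{eq:transport} and \eqref{eq:nu}, this completes the proof of
Theorem~\ref{thm:rates}(a).

\subsection{Pressure drops away from the critical one}

Let $B=\min(B_+,B_-)$. Consider a compact set of parameters, inside the window or
not, on which $B_+\ne B_-$.

If $B_+<B_-$, take $\kappa=1$, $s=1$ and the periodic solution
$\gamma(X)=\int_{-\infty}^Xe^{\FF_1(X)-\FF_1(X')}\DD^{-1}\dd X'$ of
Eq.~\eqref{eq:ode}. Over a full period $\FF_1$ falls by at least $c/\e$, and over
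part of a period it rises by at most $B/\e+C$. So $0<\gamma\le C\e^{-1}e^{B/\e}$.
Lemma~\ref{lem:test} gives $\LL F\ge1/2$ with $0<[F]\le C\e^{-2}e^{B/\e}$. If
$B_-<B_+$, take $\kappa=-1$ and $s=-1$ and integrate from the right, which gives
$\LL F\le-1/2$ with the same bound on $[F]$. In both cases Eq.~\eqref{eq:id}
yields $|J|\ge c\,\e^2e^{-B/\e}$.

We convert this into a bound on $\Deff$ by the thermodynamic uncertainty relation
\cite{Barato,Gingrich}. Here it is the Cauchy-Schwarz inequality
\[
 J^2=\Big(\int_{\rm cell}\V J\cdot\nabla G\Big)^2
 \le\int_{\rm cell}\frac{|\V J|^2}{P}\ \int_{\rm cell}P|\nabla G|^2 .
\]
Since $\int_{\rm cell}\V J\cdot\nabla\ln P=0$, the first factor on the right is at
most $\int_{\rm cell}P|\V b|^2$. This is bounded, by (E2) and
Lemma~\ref{lem:flow}. Therefore
\begin{equation}\label{eq:crude}
 \Deff\ge c\,\e^2e^{-2B/\e}.
\end{equation}

Now let $B_{\max}=\max_\lambda B_*$ over the given range. Choose a compact subset
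of the window that contains a neighborhood of the curve $W_0=W_*(\lambda)$ and all
points with $B\ge B_{\max}/3$. On this set, part (a) gives $\e\ln\Deff\to-B$
uniformly, and the largest value of $B$ is $B_{\max}$. On the rest of the range,
Eq.~\eqref{eq:crude} gives $\e\ln\Deff\ge-\frac23B_{\max}-o(1)$. This proves
Theorem~\ref{thm:rates}(b). \qed

\end{document}
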